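\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bo}{\mathcal{B}}

\title{Sharp Structural Theorems for Sets With Few Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P\subseteq\R^2$ be a set of $n$ points determining at most $Mn^2$ congruence classes of triangles, where $M\geq 2$ may depend on $n$. We prove that, for absolute constants $c,C>0$, one of the following is true.
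\begin{itemize}
\item All of $P$ is covered by $M^Cn^{1-c/\log M}$ parallel lines.
\item All of $P$, except perhaps the centre, is covered by fewer than $2M+1$ concentric circles.
\end{itemize}
This strengthens a theorem of Mansfield and Passant, and is optimal apart from the values of $c$ and $C$. When $n$ is large in terms of $M$, we show that the best value of $c$ tends to $\log(3\sqrt3/2)$ as $M\to\infty$. We also characterise sets with few triangles, with polynomial bounds. As a consequence, $n$ points in general position determine at least $n^2e^{c\sqrt{\log n}}$ classes of triangles and $ne^{c\sqrt{\log n}}$ vectors, matching a construction of Erd\H{o}s, F\"uredi, Pach and Ruzsa.
\end{abstract}

\section{Introduction}

Erd\H{o}s \cite{E86} asked whether a planar set with close to the fewest possible distances must resemble a lattice and, more modestly, whether it must have polynomially many points on a line. We study the same questions for triangles. Throughout, $P$ is a set of $n$ points in $\R^2=\C$, and
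$$T(P)=\{(|p-q|,|q-r|,|p-r|):p,q,r\in P\}$$
is its set of congruence classes of triangles. Rudnev \cite{R12} deduced from the work of Guth and Katz \cite{GK15} that $|T(P)|=\Omega(n^2)$. Lattices, arithmetic progressions and regular polygons attain this order of magnitude. Mansfield and Passant proved an inverse theorem.

\begin{theorem}[Mansfield--Passant \cite{MP24}]\label{Thm:MP}
If $|T(P)|\leq Mn^2$, then either a positive proportion of $P$ lies on parallel lines with $\Omega(n^\sigma)$ points each, or a positive proportion of $P$ lies on one circle. The exponent $\sigma>0$, the proportions and the implied constant depend only on $M$.
\end{theorem}

Their proof goes through the Green--Ruzsa theorem \cite{GR07}. It gives $\sigma=M^{-O(1)}$, and it describes a proportion $M^{-O(1)}$ of $P$. There has since been work on triangles over finite fields \cite{PHSTX} and on sets with few angles \cite{BRW}, but we know of no improvement to Theorem \ref{Thm:MP}. Our main result describes the whole of $P$, for all $M$ and $n$, with bounds of the optimal shape.

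\begin{theorem}\label{Thm:Main}
There are absolute constants $c,C>0$ such that, if $M\geq2$ and $|T(P)|\leq Mn^2$, then one of the following is true.
\begin{itemize}
\item $P$ is covered by at most $M^Cn^{1-c/\log M}$ parallel lines.
\item $P$ is covered by fewer than $2M+1$ concentric circles together with their centre. If $n$ is large in terms of $M$, then at most $2M$ circles are needed.
\end{itemize}
\end{theorem}

In the first case, all but $\varepsilon n$ points lie on parallel lines with at least $\varepsilon M^{-C}n^{c/\log M}$ points each. The examples in Section \ref{Sec:Examples} show that $2M$ cannot be lowered and that $M^C$ cannot be replaced by $M^{o(1)}$. For the exponent we can identify the leading constant.

\begin{definition}
Let $\sigma(M)$ be the supremum of those $\sigma\leq1$ for which every sufficiently large $P$ with $|T(P)|\leq Mn^2$ is covered either by $n^{1-\sigma}$ parallel lines, or by $2M$ concentric circles and their centre.
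\end{definition}

\begin{theorem}\label{Thm:Exponent}
Let $\kappa=3\sqrt3/2$. For $M\geq2$,
$$\log_\kappa M-\tfrac12\log_\kappa\log M-O(1)\leq\frac1{\sigma(M)}\leq\log_\kappa M+O(1).$$
The lower bound also applies to the reciprocal of any exponent for which Theorem \ref{Thm:MP} holds.
\end{theorem}

Theorem \ref{Thm:Main} combines two results. The first says exactly which sets have few triangles, up to polynomial changes in $M$.

\begin{theorem}\label{Thm:Char}
There is an absolute constant $C$ such that, if $M\geq2$ and $|T(P)|\leq Mn^2$, then one of the following is true.
\begin{enumerate}
\item $|P-P|\leq M^Cn$.
\item For some $z\in\C$, the set $Q=(P-z)\setminus\{0\}$ satisfies $|Q/Q|\leq M^Cn$ and lies on fewer than $2M+1$ circles about $0$ (at most $2M$ if $n$ is large in terms of $M$).
\end{enumerate}
Conversely, each alternative implies $|T(P)|\leq M^{O(1)}n^2$.
\end{theorem}

One might hope for $|P-P|=O(Mn)$ in the first alternative. We disprove this in Proposition \ref{Prop:NotLinear}: the exponent $C$ must exceed $1$. The second result is purely additive.

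\begin{theorem}\label{Thm:Lines}
There are absolute constants $c,C>0$ such that, if $K\geq2$ and $|P-P|\leq Kn$, then some line contains at least $K^{-C}n^{c/\log K}$ points of $P$, and $P$ is covered by at most $K^{C+1}n^{1-c/\log K}$ lines parallel to it.
\end{theorem}

This is the bound predicted by the polynomial Freiman--Ruzsa conjecture over the integers, which we neither assume nor prove. The Freiman--Bilu theorem \cite{B99,GT06} gives an exponent of order $1/\log K$, but with a constant at least exponentially small in $K$. The strongest result we know towards the conjecture is Raghavan's \cite{Rag}. It has $\log K\log\log K$ in place of $\log K$ for both the dimension and the logarithm of the covering number, so applying it directly loses in both the exponent and the constant.

Removing these losses settles a problem of Erd\H{o}s, F\"uredi, Pach and Ruzsa \cite{EFPR}, also studied by Stanchescu \cite{S02}, up to the constant in the exponent. A set is in \emph{general position} if it has no three points on a line and no four on a circle.

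\begin{corollary}\label{Coro:General}
Over $n$-point sets in general position, the minimum of $|P-P|$ is $ne^{\Theta(\sqrt{\log n})}$ and the minimum of $|T(P)|$ is $n^2e^{\Theta(\sqrt{\log n})}$, for large $n$. The first statement remains true if only collinear triples are forbidden.
\end{corollary}

Our results say nothing new about sets with few distances. We also leave open the best $C$ in Theorem \ref{Thm:Char}, and the following.

\begin{question}
Is the lower bound in Theorem \ref{Thm:Exponent} correct to within $O(1)$?
\end{question}

The analogous problem for convex bodies is the subject of Schneider's conjecture on higher-order difference bodies; see \cite{Sch70,HLLP}.

The proofs have four steps.
\begin{enumerate}
\item[\textbf{Step 1}] (Few triangles give local structure) A large part of $P$ lies on a circle or has small doubling. This step is due to Mansfield and Passant.
\item[\textbf{Step 2}] (Local structure is global) Counting triangles with two vertices in the structured part gives Theorem \ref{Thm:Char}.
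\item[\textbf{Step 3}] (Small doubling gives rich lines) We apply a variant of Raghavan's entropy argument to the large spectrum of $P$, rather than to $P$ itself, and reduce the dimension using \cite{GGMT}. This gives Theorem \ref{Thm:Lines}.
\item[\textbf{Step 4}] (Poor lines give many triangles) A set with poor lines has many triangles up to translation, and few rotations can identify them. This gives the constant $\kappa$.
\end{enumerate}

\subsubsection*{Notation and additive tools}
Implied constants are absolute unless subscripted, and $o(1)$ refers to $n\to\infty$ with the other parameters fixed. We write $jA$ for the $j$-fold sumset, $\xi\cdot A$ for a dilate, and $E_+(A)$ for the number of solutions of $a_1+a_2=a_3+a_4$ in $A$. We use these facts about finite non-empty subsets of an abelian group; see \cite{TV}.
\begin{itemize}
\item (Pl\"unnecke--Ruzsa) If $|A-A|\leq K|A|$, then $|jA-lA|\leq K^{j+l}|A|$.
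\item (Ruzsa) We have $|A||X-X|\leq|X-A|^2$, and $X$ is covered by $|X+A|/|A|$ translates of $A-A$.
\item (Balog--Szemer\'edi--Gowers) If $L\geq2$ and $E_+(A)\geq|A|^3/L$, then some $A'\subseteq A$ has $|A'|\geq L^{-O(1)}|A|$ and $|A'\pm A'|\leq L^{O(1)}|A'|$.
\end{itemize}

\section{Few Triangles Give a Rich Circle or an Additive Core}

The following is essentially contained in \cite{MP24}. We repeat their argument in brief, since we need its polynomial dependence on $M$.

\begin{proposition}\label{Prop:Local}
Suppose that $|T(P)|\leq Mn^2$, where $M\geq 2$ and $n$ exceeds a sufficiently large absolute power of $M$. Then there is $A\subseteq P$ with $|A|\geq M^{-O(1)}n$ which either lies on a circle or satisfies $|A-A|\leq M^{O(1)}|A|$.
\end{proposition}

A \emph{rigid motion} is a map $x\mapsto\alpha x+t$ with $|\alpha|=1$. Each congruence class of ordered triples consists of at most two orbits under rigid motions. We need two incidence theorems.

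\begin{theorem}[Guth--Katz \cite{GK15}]\label{Thm:GK}
For finite $U\subseteq\C$ and $k\geq2$, there are $O(|U|^3/k^2)$ rigid motions $g$ with $|U\cap gU|\geq k$.
\end{theorem}

\begin{theorem}[Petridis--Roche-Newton--Rudnev--Warren \cite{PRRW}]\label{Thm:Affine}
Let $S$ be a finite set of maps $x\mapsto\alpha x+t$ with $\alpha\neq0$, viewed as points $(\alpha,t)\in\C^2$. If every complex line contains at most $V$ points of $S$, then the equation $g_1g_2^{-1}=g_3g_4^{-1}$ has $O(V^{1/2}|S|^{5/2}+V|S|^2)$ solutions in $S$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{Prop:Local}]
Put $r(g)=|P\cap gP|$. Cauchy--Schwarz, applied to the orbits of the triples whose first two points differ, gives
$$\sum_{g:\,r(g)\geq2}r(g)^3\geq\frac{n^4(n-1)^2}{2|T(P)|}\geq\frac{n^4}{8M}.$$
By Theorem \ref{Thm:GK} and dyadic summation, the terms with $r(g)\leq k$ contribute $O(n^3k)$. Hence, for some $L=O(M)$, the set $S=\{g:r(g)\geq n/L\}$ has $|S|\geq n/16M$. Next,
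$$\sum_{g,h\in S}r(gh^{-1})\geq\sum_{p\in P}|\{g\in S:gp\in P\}|^2\geq\frac{|S|^2n}{L^2}.$$
So $r(gh^{-1})\geq n/2L^2$ for at least $|S|^2/2L^2$ pairs. By Theorem \ref{Thm:GK}, these quotients take $O(L^4n)$ values. Thus $g_1g_2^{-1}=g_3g_4^{-1}$ has at least $M^{-O(1)}|S|^3$ solutions, and Theorem \ref{Thm:Affine} gives a line containing $M^{-O(1)}n$ members of $S$.

If $\alpha$ is constant on this line, then Cauchy--Schwarz gives
$$E_+(P)\geq\sum_t|P\cap(\alpha\cdot P+t)|^2\geq M^{-O(1)}n^3,$$
and we apply Balog--Szemer\'edi--Gowers. Otherwise the line is $t=w-\alpha z$ for some $z,w\in\C$. Each of our motions on it sends at least $n/L-1$ points of $P\setminus\{z\}$ into $P$. So some $p\in P\setminus\{z\}$ is sent into $P$ by $M^{-O(1)}n$ of them. The images $w+\alpha(p-z)$ are distinct and lie on a circle.
\end{proof}

\section{Local Structure Gives Global Structure}

Each outcome of Proposition \ref{Prop:Local} controls all of $P$.

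\begin{lemma}\label{Lem:Circle}
Suppose that a circle about $0$ contains $m\geq2$ points of $P$. Let $Q=P\setminus\{0\}$, and let $k$ be the number of circles about $0$ which meet $Q$. Then
$$k\leq\frac{4|T(P)|}{m(m-1)},\qquad |Q/Q|\leq\frac{16|T(P)|^2}{m(m-1)^2},\qquad |T(P)|\geq\frac k2(n-2)(n-1-4k^4).$$
\end{lemma}

\begin{lemma}\label{Lem:Core}
If $A\subseteq P$ has $m\geq2$ points and $|A-A|\leq Km$, where $K\geq2$, then
$$|P-P|\leq K^{O(1)}\left(|T(P)|/m^2\right)^4m.$$
\end{lemma}

We deduce Theorem \ref{Thm:Char} before proving the lemmas.

\begin{proof}[Proof of Theorem \ref{Thm:Char}]
The first alternative is trivial for $n\leq M^C$, so we may apply Proposition \ref{Prop:Local}. If $A$ has small doubling, Lemma \ref{Lem:Core} gives the first alternative. If $A$ lies on a circle, translate its centre to $0$. The first two bounds of Lemma \ref{Lem:Circle} give $k\leq M^{O(1)}$ and $|Q/Q|\leq M^{O(1)}n$. The third then gives $k\leq2M+M^{O(1)}/n$, and the second alternative follows.

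For the converse, we always have $|T(P)|\leq|P-P|^2$. In the second alternative, taking $z=0$, the class of $(p,q,r)$ with $p\neq0$ is determined by $|p|$, $q/p$ and $r/p$. So $|T(P)|\leq(2M+1)(|Q/Q|+1)^2+n^2$.
\end{proof}

\subsection{Multiplicative Case: Concentric Circles}

\begin{proof}[Proof of Lemma \ref{Lem:Circle}]
Let $A$ be the set of $m$ points on the circle. Take distinct $a,b\in A$ and $p\in Q$. The congruence class of $(a,b,p)$ leaves at most two choices for $b/a$, and then at most two for $p/a$. Each element of $Q/A$ occurs as $p/a$ with at least $m-1$ values of $b/a$. Hence $(m-1)|Q/A|\leq4|T(P)|$. The first two bounds follow from $|Q/A|\geq km$ and Ruzsa's inequality $m|Q/Q|\leq|Q/A|^2$.

For the third, let $R$ be the set of the $k$ radii, and choose points $x_1,\dots,x_k\in Q$, one on each circle. Call a triple $(x_i,p,q)$, with $p,q\in Q$ and $p\neq x_i$, \emph{bad} if some $z\neq0$ has $|x_i-z|,|p-z|,|q-z|\in R$. Given $x_i$ and $p$, there are at most $2k^2$ possible $z$. Each allows at most $2k^2$ points $q$, since $|q|\in R$ too. So at least $k(n-2)(n-1-4k^4)$ of these triples are not bad.

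Suppose that an isometry $g$ maps one such triple to another. Taking $z=g^{-1}(0)$ shows that $g$ fixes $0$. It therefore fixes $x_i$, so it is the identity or the reflection in the line through $0$ and $x_i$. Thus each class contains at most two of the triples.
\end{proof}

\subsection{Additive Case: Small Doubling}

We first show that a set of small doubling has few approximate rotational symmetries.

\begin{lemma}\label{Lem:Rotations}
Let $A\subseteq\C$ have $m$ points, and suppose that $B=A-A$ has $|B|\leq Km$. For $|\alpha|=1$ put $b(\alpha)=|B\cap\alpha\cdot B|$. Then, for $s\in\{3/2,2\}$ and $k>0$,
$$\sum_{\alpha:\,2\leq b(\alpha)\leq k}b(\alpha)^s=O(K^9mk^{s-1}).$$
\end{lemma}

\begin{proof}
Let $j\geq2$ and suppose that $j\leq b(\alpha)<2j$. Any $t$ has at most $b(\alpha)$ representations $t=a-\alpha a'$ with $a,a'\in A$, so at least $m^2/2j$ values of $t$ have one. For each of them, the motion $x\mapsto\alpha x+t$ sends $a'+y$ to $a+\alpha y$ for all $y\in B\cap\alpha^{-1}\cdot B$. It therefore sends at least $j$ points of $U=A+B$ into $U$. As $|U|\leq K^3m$, Theorem \ref{Thm:GK} shows that there are $O(K^9m/j)$ such $\alpha$. Now sum over dyadic $j$.
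\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem:Core}]
Let $X\subseteq P$ be maximal such that the sets $x-A$, for $x\in X$, are disjoint. Then $P\subseteq X+B$, where $B=A-A$, and so $|P-P|\leq|X|^2K^4m$.

Consider the $|X|m(m-1)$ triples $(a,a_1,x)\in A\times A\times X$ with $a\neq a_1$. Two of them are related by a motion with rotation part $\alpha$ exactly when
$$\alpha(x-a)=x'-a'\qquad\text{and}\qquad\alpha(a_1-a)=a_1'-a'.$$
The first equation has at most $|X|m$ solutions, by disjointness. It also has at most $b(\alpha)$ solutions for each pair $(x,x')$. Taking a geometric mean, it has at most $|X|^{3/2}m^{1/2}b(\alpha)^{1/2}$ solutions. Given one of these, the second equation has at most $b(\alpha)$ solutions, and it forces $b(\alpha)\geq2$. By Lemma \ref{Lem:Rotations} with $k=Km$, there are $O(K^{10}|X|^{3/2}m^2)$ related pairs in total. Cauchy--Schwarz gives
$$|X|^2m^2(m-1)^2\leq2|T(P)|\cdot O(K^{10}|X|^{3/2}m^2).$$
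Hence $|X|^{1/2}=O(K^{10}|T(P)|/m^2)$, as required.
\end{proof}

\section{Small Doubling Gives Rich Lines}

The key to Theorem \ref{Thm:Lines} is the next proposition. It pays a superpolynomial factor $e^{k^2}$, but only once, and only in the size of the sumsets. When it is applied on the Fourier side, that factor is harmless.

\begin{proposition}\label{Prop:Growth}
Let $N$ be prime, and let $k$ be a sufficiently large integer. If $\Gamma\subseteq\Z/N\Z$ has $|\Gamma+\Gamma|\leq e^k|\Gamma|$, then there is $\Gamma'\subseteq\Gamma$ with $|\Gamma'|\geq e^{-O(k)}|\Gamma|$ and
$$|j\Gamma'|\leq e^{k^2}(j+1)^{O(k)}|\Gamma|\qquad\text{for all }j\geq1.$$
\end{proposition}

Write $e_N(x)=e^{2\pi ix/N}$ and $\widehat f(t)=\sum_xf(x)e_N(-xt)$, and let $\|\theta\|$ be the distance from $\theta$ to $\Z$. Norms and convolutions use counting measure.

\subsection{Proof of Theorem \ref{Thm:Lines}}

\begin{proof}[Proof of Theorem \ref{Thm:Lines}]
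Suppose that $L\subseteq P$ is collinear, and let $X\subseteq P$ contain one point from each parallel line that meets $P$. Then $|X||L|=|X-L|\leq Kn$. So it is enough to find one rich line. We may assume that $\log n\geq C_0\log^2K$ for a large absolute $C_0$, as otherwise one point suffices.

The group generated by $P$ is free abelian. It therefore has a homomorphism $\phi$ to $\Z/N\Z$, for some prime $N>2n$, which vanishes at no non-zero element of $2n(P-P)$. Put
$$A=\phi(P),\qquad r(t)=|A\cap(A+t)|,\qquad u=\frac nN,\qquad\nu(\gamma)=\frac{|\widehat{1_A}(\gamma)|^2}{Nn}.$$
Then $\nu$ is a probability measure, $\nu\leq u$, and $\sum_\gamma\nu(\gamma)e_N(\gamma t)=r(t)/n$.

\emph{The spectrum has small doubling.} The function $r$ has sum $n^2$ and support of size at most $Kn$. By Parseval and H\"older,
$$\|\nu*\nu\|_2^2=\frac1{Nn^4}\sum_tr(t)^4\geq\frac u{K^3}.$$
Let $\Gamma_0=\{\gamma:\nu(\gamma)\geq u/16K^3\}$, so that $|\Gamma_0|\leq16K^3/u$. Write $\nu=\nu_1+\nu_2$, where $\nu_1=\nu1_{\Gamma_0}$. Then $\|\nu_2\|_2^2\leq u/16K^3$ and $\|\nu*\nu-\nu_1*\nu_1\|_2\leq2\|\nu_2\|_2$. Hence
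$$u^4E_+(\Gamma_0)\geq\|\nu_1*\nu_1\|_2^2\geq u/4K^3.$$
Balog--Szemer\'edi--Gowers gives $\Gamma\subseteq\Gamma_0$ with $|\Gamma|\geq K^{-O(1)}/u$ and $|\Gamma+\Gamma|\leq K^{O(1)}|\Gamma|$. By Proposition \ref{Prop:Growth}, for some large integer $k=\Theta(\log K)$ there is $\Gamma'\subseteq\Gamma_0$ with
\begin{equation}\label{Eq:Spectrum}
|\Gamma'|\geq e^{-O(k)}\frac Nn,\qquad|j\Gamma'|\leq e^{O(k^2)}(j+1)^{O(k)}\frac Nn\quad(j\geq1).
\end{equation}

\emph{Choosing a direction.} Take $j=\lfloor n^{c_1/k}\rfloor$. If $c_1$ is a small enough constant, and $C_0$ is then large enough, we have $j\geq e^k$ and $|j\Gamma'|\leq N/2$. Let $\mu$ be uniform on $\Gamma'$, and choose $v\neq0$ to maximise $\beta=|\widehat\mu(v)|^2$. By Cauchy--Schwarz and Parseval,
$$\frac N{|j\Gamma'|}\leq\sum_t|\widehat\mu(t)|^{2j}\leq1+\beta^{j-1}\frac N{|\Gamma'|}.$$
Thus $\beta^{j-1}\geq|\Gamma'|/(2|j\Gamma'|)$. By \eqref{Eq:Spectrum} and $k\leq\log j$, we get $1-\beta=O(j^{-1}\log^2j)$. On the other hand,
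$$1-\beta=\E_{\gamma,\gamma'\in\Gamma'}\big(1-\cos(2\pi(\gamma-\gamma')v/N)\big)\geq8\,\E_{\gamma,\gamma'\in\Gamma'}\|(\gamma-\gamma')v/N\|^2.$$
Put $\ell=\lfloor j^{1/3}\rfloor$. As $j$ is large, there is $\gamma_0$ such that $\|(\gamma-\gamma_0)v/N\|\leq1/(8\ell)$ for at least half of the $\gamma\in\Gamma'$. These $\gamma$ have total $\nu$-measure at least $K^{-O(1)}$. Therefore
$$K^{-O(1)}\leq\sum_\gamma\nu(\gamma)\bigg|\frac1\ell\sum_{0\leq i<\ell}e_N\big(i(\gamma-\gamma_0)v\big)\bigg|^2\leq\frac1{\ell n}\sum_{|i|<\ell}r(iv).$$

\emph{Returning to the plane.} By averaging, there is $p\in P$ such that, for at least $K^{-O(1)}\ell$ integers $i$ with $|i|<\ell$, some $p_i\in P$ has $\phi(p_i)=\phi(p)+iv$. The points $p_i$ are distinct, since $N>2\ell$. For any two such integers $i,i'$, the element $i'(p_i-p)-i(p_{i'}-p)$ lies in $2n(P-P)$ and in $\ker\phi$, so it is zero. Hence the $p_i$ are collinear. Since $\ell\geq n^{\Omega(1/\log K)}$, the proof is complete.
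\end{proof}

\subsection{Proof of Proposition \ref{Prop:Growth}}

We use the following consequence of the solution of Marton's conjecture. The deduction is due to Green, Manners and Tao \cite{GMT}.

\begin{theorem}[Gowers--Green--Manners--Tao \cite{GGMT}]\label{Thm:WeakPFR}
If $K\geq2$ and a finite set $S\subseteq\Z^D$ has $|S+S|\leq K|S|$, then some $S'\subseteq S$ with $|S'|\geq K^{-O(1)}|S|$ lies in an affine subspace of dimension $O(\log K)$.
\end{theorem}

Let $H$ denote Shannon entropy. All random variables take finitely many values. For independent $X,Y,Z$ we have the standard inequality
\begin{equation}\label{Eq:Submod}
H(X+Y+Z)-H(X+Y)\leq H(Y+Z)-H(Y).
\end{equation}
Given a pair $(Y,W)$ with $Y\in\Gamma$, take independent copies $(Y_i,W_i)$ and set
$$h_m=H(Y_1+\dots+Y_m\mid W_1,\dots,W_m).$$
This sequence is non-decreasing, and it is concave by \eqref{Eq:Submod}.

The next lemma adapts Raghavan's minimisation argument \cite[Section 3]{Rag}, which rests on the fibring inequality of \cite{GGMT}. He uses a penalty of order $1/\log k$. A constant penalty gives weaker control of growth, but loses only $O(k)$ entropy.

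\begin{lemma}\label{Lem:Entropy}
Under the hypotheses of Proposition \ref{Prop:Growth}, there is a pair $(Y,W)$ with $h_1\geq\log|\Gamma|-O(k)$ and $h_m-h_1=O(km^{1/5})$ for $1\leq m\leq k^4$.
\end{lemma}

\begin{proof}
Put $s_m=h_{2m}-h_m$. Choose $(Y,W)$ so that $s_1-h_1/7$ is within $\delta=k^{-4}$ of its infimum over all pairs. Comparison with a uniform $Y$ and a constant $W$ gives
$$s_1+\tfrac17(\log|\Gamma|-h_1)\leq k+1.$$
Both terms on the left are non-negative, so $s_1\leq k+1$ and $h_1\geq\log|\Gamma|-O(k)$.

For $m\geq2$, let $U=Y_1$ and $V=Y_2+\dots+Y_m$. Mark with a star the quantities attached to the new pair $(U,(U+V,W_1,\dots,W_m))$. The chain rule gives $h_1^*=h_1+h_{m-1}-h_m$. Let primes denote an independent copy of all the variables. Conditioning throughout on all the $W_i$ and $W_i'$, we have
\begin{align*}
h_2+h_{2m-2}=H(U+U',V+V')&=h_{2m}+H(U+U'\mid U+V+U'+V')\\
&\geq h_{2m}+H(U+U'\mid U+V,\,U'+V')=h_{2m}+h_2^*.
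\end{align*}
Thus $s_1^*\leq s_1+s_{m-1}-s_m$. Near-minimality gives $s_1^*\geq s_1-(h_m-h_{m-1})/7-\delta$. Hence
$$s_m-s_{m-1}\leq(h_m-h_{m-1})/7+\delta.$$
Summing, we obtain $h_{2m}-h_1\leq\frac87(h_m-h_1)+k+2$ for $m\leq k^4$. Iterate this along powers of two, and use monotonicity and $8/7<2^{1/5}$.
\end{proof}

The first two parts of the next proof follow the Bohr set arguments of Sanders \cite{San13} and Raghavan \cite[Section 4]{Rag}.

\begin{proof}[Proof of Proposition \ref{Prop:Growth}]
Take $(Y,W)$ from Lemma \ref{Lem:Entropy}, and let $\mu_w$ be the law of $Y$ given $W=w$. Put $m=k^2$ and $\psi(t)=\E|\widehat{\mu_W}(t)|^2$. Define
$$\Lambda=\{t:\psi(t)^m\geq1/2\},\qquad\Bo(\rho)=\{\gamma:\|\gamma t/N\|\leq\rho\text{ for all }t\in\Lambda\}.$$

\emph{The Bohr set is small.} Let $X$ be uniform on $\Gamma$ and independent of the other variables, with law $\mu$. Since $X+Y_1\in\Gamma+\Gamma$, inequality \eqref{Eq:Submod} gives
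$$H(X+Y_1+\dots+Y_{m^2}\mid W_1,\dots,W_{m^2})\leq\log|\Gamma|+k+h_{m^2}-h_1\leq\log|\Gamma|+k^2/2.$$
Every probability measure $\lambda$ has $\|\lambda\|_2^2\geq e^{-H(\lambda)}$. So, by Parseval and Jensen,
$$\sum_t|\widehat\mu(t)|^2\psi(t)^{m^2}\geq e^{-k^2/2}N/|\Gamma|.$$
The terms with $t\notin\Lambda$ contribute at most $2^{-m}N/|\Gamma|$, which is at most half of this lower bound. Hence $|\Lambda|\geq\frac12e^{-k^2/2}N/|\Gamma|$. The Fourier transform of the uniform measure on $\Bo(1/8)$ has modulus at least $1/\sqrt2$ on $\Lambda$. Parseval now gives
\begin{equation}\label{Eq:Bohr}
|\Bo(1/8)|\leq2N/|\Lambda|\leq e^{k^2}|\Gamma|.
\end{equation}
If $\Lambda=\{0\}$, then $N\leq e^{k^2}|\Gamma|$ and we may take $\Gamma'=\Gamma$. Assume from now on that $\Lambda\neq\{0\}$.

\emph{Much of $\Gamma$ lies in a translate of the Bohr set.} Let $\zeta=\mu_{W_1}*\dots*\mu_{W_m}$, a random measure independent of $(Y,W)$. Write $\delta_y$ for a point mass and $D_{\mathrm{KL}}$ for relative entropy. By concavity,
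$$\E\,D_{\mathrm{KL}}(\delta_Y*\zeta\,\|\,\mu_W*\zeta)=h_{m+1}-h_m\leq\frac{h_{m+1}-h_1}m=O(k^{-3/5}).$$
Define
$$S_w=\{y\in\Gamma:\E_\zeta\|\delta_y*\zeta-\mu_w*\zeta\|_1\leq1/100\}.$$
Since $k$ is large, the inequalities of Pinsker and Markov show that $Y\in S_W$ with probability at least $1/2$. If $S$ is the largest of the sets $S_w$, it follows that
$$h_1\leq\log2+\tfrac12\log|S|+\tfrac12\log|\Gamma|.$$
So $|S|\geq e^{-O(k)}|\Gamma|$. For $y,y'\in S$ and $t\in\Lambda$ we have
$$|e_N(yt)-e_N(y't)|\,\E|\widehat\zeta(t)|\leq1/50,\qquad\E|\widehat\zeta(t)|\geq\E|\widehat\zeta(t)|^2=\psi(t)^m\geq1/2.$$
As $|e^{2\pi i\theta}-1|\geq4\|\theta\|$, we conclude that $S-S\subseteq\Bo(1/100)$.

\emph{Reducing the dimension.} Let $\mathcal L\subseteq\R^\Lambda$ be the lattice generated by $\Z^\Lambda$ and $(t/N)_{t\in\Lambda}$. Then $\mathcal L/\Z^\Lambda\cong\Z/N\Z$. For $\rho<1/2$, the quotient map is a bijection from $\{x\in\mathcal L:\|x\|_\infty\leq\rho\}$ to $\Bo(\rho)$. Lift a translate of $S$ to a set $\widetilde S\subseteq\mathcal L$ in the cube of radius $1/100$. Then
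$$|\widetilde S+\widetilde S|=|S+S|\leq e^{O(k)}|\widetilde S|.$$
Theorem \ref{Thm:WeakPFR} gives a subset of relative density $e^{-O(k)}$ in an affine subspace of dimension $d=O(k)$. Let $\Gamma'\subseteq S$ be the corresponding set. Translating the subset by one of its own points gives a set $F\subseteq\mathcal L$ in a $d$-dimensional linear subspace, with all norms at most $1/50$.

Take a maximal subset of $jF$ whose mutual distances in $\|\cdot\|_\infty$ exceed $1/8$. Comparing $d$-dimensional volumes, it has at most $(1+16j/50)^d$ points. Every point of $jF$ differs from one of them by a lattice point of norm at most $1/8$. Hence $|j\Gamma'|\leq|jF|\leq(j+1)^d|\Bo(1/8)|$, and \eqref{Eq:Bohr} finishes the proof.
\end{proof}

\section{Poor Lines Give Many Triangles}\label{Sec:Exponent}

We now prove the upper bound in Theorem \ref{Thm:Exponent}. The triangles of $P$ up to translation are recorded by
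$$D(P)=\{(p_2-p_1,p_3-p_1):p_1,p_2,p_3\in P\}.$$
The first proposition counts them. The second limits the rotations which can identify them.

\begin{proposition}\label{Prop:Translation}
Fix $K\geq2$ and an integer $d\geq2$. If $|P-P|\leq Kn$ and $P$ is not covered by $n^{1-1/d}$ parallel lines, then $|D(P)|\geq(\kappa^d-o(1))n^2$.
\end{proposition}

\begin{proposition}\label{Prop:RichRotation}
For each integer $q\geq2$ there is a finite set $\mathcal F_q\subseteq\R$ with the following property. Fix $K\geq2$, and suppose that $B=P-P$ has $|B|\leq Kn$. If $|\alpha|=1$, $|B\cap\alpha\cdot B|\geq n/K^{10}$ and $\alpha+\alpha^{-1}\notin\mathcal F_q$, then $P$ is covered by $n^{1-\log q/(43\log K)+o(1)}$ parallel lines.
\end{proposition}

\begin{proof}[Proof of the upper bound in Theorem \ref{Thm:Exponent}]
Let $d\geq\max(2,\log_\kappa M)$ be an integer. Suppose that there are arbitrarily large $P$ with $|T(P)|\leq Mn^2$ which are covered neither by $n^{1-1/d}$ parallel lines, nor by $2M$ concentric circles and their centre. It suffices to show that $\kappa^d=O(M)$.

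By Theorem \ref{Thm:Char}, $B=P-P$ has $|B|\leq Kn$, where $K=M^C$. Enlarging $C$, we may assume that $K$ exceeds the implied constant in Lemma \ref{Lem:Rotations}. Choose an absolute constant $q$ with $\log q>43C\log\kappa$, so that $\log q/(43\log K)>1/d$. Call a rotation $\alpha$ \emph{rich} if $b(\alpha)=|B\cap\alpha\cdot B|\geq n/K^{10}$. For large $n$, Proposition \ref{Prop:RichRotation} shows that there are at most $J=2|\mathcal F_q|=O(1)$ rich rotations.

From $D(P)\subseteq B\times B$, discard $(0,0)$ and every pair which some non-rich rotation sends into $B\times B$. By Lemma \ref{Lem:Rotations}, the number of pairs discarded is at most
$$1+\sum_{2\leq b(\alpha)\leq n/K^{10}}b(\alpha)^2\leq1+n^2.$$
Each rotation orbit contains at most $J$ of the remaining pairs, so each congruence class contains at most $2J$. Proposition \ref{Prop:Translation} gives $\kappa^d-1-o(1)\leq2JM$.
\end{proof}

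\subsection{Counting Triangles up to Translation}

The constant $\kappa$ comes from a discrete version of one case of Barthe's reverse Brascamp--Lieb inequality \cite{Bar98}. Like his proof, ours transports each measure to a Gaussian.

\begin{lemma}\label{Lem:Barthe}
For every $\varepsilon>0$ there is $\delta>0$ such that, if $\mu_1,\mu_2,\mu_3$ are finitely supported probability measures on $\Z$ with all atoms at most $\delta$, then
$$\Sigma:=\sum_{u,v\in\Z}\max_{x\in\Z}\big(\mu_1(x)\mu_2(x+u)\mu_3(x+v)\big)^{2/3}\geq\kappa-\varepsilon.$$
\end{lemma}

\begin{proof}
Let $\varphi$ be the standard Gaussian density. For each $i$, divide $\R$, apart from endpoints, into open intervals $I_i(x)$ of Gaussian measure $\mu_i(x)$. Here $x$ runs over the support of $\mu_i$, and the intervals are arranged in increasing order of $x$.

For $s\in\R$, let $\mathcal C_s$ be the set of triples with $s\in I_1(x_1)+I_2(x_2)+I_3(x_3)$. If two distinct triples differ by $(t,t,t)$, these sum intervals are disjoint. So the map $(x_1,x_2,x_3)\mapsto(x_2-x_1,x_3-x_1)$ is injective on $\mathcal C_s$, and
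$$\Sigma\geq\sum_{\mathcal C_s}\big(\mu_1(x_1)\mu_2(x_2)\mu_3(x_3)\big)^{2/3}.$$
Fix $R,\eta>0$ and average over $s\in[-\eta,\eta]$. Keep only the triples whose box $I=I_1(x_1)\times I_2(x_2)\times I_3(x_3)$ lies in
$$\Omega=\{g\in[-R,R]^3:|g_1+g_2+g_3|\leq\eta\}.$$
A box with sides $w_1,w_2,w_3$ is counted for a set of $s$ of length $w_1+w_2+w_3\geq3(w_1w_2w_3)^{1/3}$. Also $\mu_i(x_i)\geq w_i\inf_{I_i(x_i)}\varphi$. Hence
$$\Sigma\geq\frac3{2\eta}\sum_{I\subseteq\Omega}\operatorname{vol}(I)\inf_{g\in I}\big(\varphi(g_1)\varphi(g_2)\varphi(g_3)\big)^{2/3}.$$
As $\delta\to0$, the lengths of the intervals meeting $[-R,R]$ tend uniformly to zero. The right-hand side therefore tends, uniformly in the $\mu_i$, to $\frac3{2\eta}\int_\Omega\prod_i\varphi(g_i)^{2/3}\,dg$. As $\eta\to0$ and then $R\to\infty$, this tends to
$$\frac3{2\pi}\int_{\R^2}e^{-\frac23(x^2+xy+y^2)}\,dx\,dy=\frac{3\sqrt3}2.\qedhere$$
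\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Translation}]
By Freiman's theorem, in the form given in \cite{B99}, $P$ lies in a progression
$$\{x_0+u_1v_1+\dots+u_sv_s:0\leq u_i<L_i\},\qquad s=O_K(1),\qquad L_1\cdots L_s=O_K(n),$$
whose coordinates $u_i$ preserve and reflect all relations $a+b=c+e$. Order the sides so that $L_1\geq\dots\geq L_s$. The progression is covered by $L_2\cdots L_s$ parallel lines, so $L_1=O_K(n^{1/d})$. As $L_1\cdots L_s\geq n$, it follows that $s\geq d$ for large $n$, and that $L_d\to\infty$ with $n$. Identify $P$ with its set of coordinate vectors; this does not change $|D(P)|$.

For $0\leq i\leq d$, an \emph{$i$-fibre} of a set is a non-empty subset obtained by fixing the coordinates $i+1,\dots,s$. Fix $\varepsilon\in(0,1)$. Repeatedly delete any $i$-fibre, with $1\leq i\leq d$, that has fewer than $\theta L_1\cdots L_i$ points. At most $d\theta L_1\cdots L_s$ points are lost, which is at most $\varepsilon n$ for a suitable $\theta=\theta(K,d,\varepsilon)>0$. Call the remaining set $P'$. On each $i$-fibre of $P'$, the distribution of the $i$th coordinate has atoms at most $1/(\theta L_i)$. So Lemma \ref{Lem:Barthe} applies to these distributions when $n$ is large.

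Write $D(F_1,F_2,F_3)=\{(p_2-p_1,p_3-p_1):p_j\in F_j\}$. We claim that any three $i$-fibres of $P'$ satisfy
$$|D(F_1,F_2,F_3)|\geq(\kappa-\varepsilon)^i(|F_1||F_2||F_3|)^{2/3}.$$
This is trivial for $i=0$. For $i\geq1$, let $F^x$ be the part of $F$ with $i$th coordinate $x$. The pairs in $D(F_1,F_2,F_3)$ with $i$th coordinates $(u,v)$ include $D(F_1^x,F_2^{x+u},F_3^{x+v})$ for every $x$. Apply the inductive hypothesis for the best $x$, sum over $(u,v)$, and use Lemma \ref{Lem:Barthe}. This proves the claim.

Finally, let $F$ be the largest $d$-fibre of $P'$. The sets $D(F,F',F'')$ are disjoint as $F'$ and $F''$ range over the $d$-fibres. Since $|F'|^{2/3}\geq|F'|/|F|^{1/3}$, we get
$$|D(P)|\geq(\kappa-\varepsilon)^d|F|^{2/3}\Big(\sum_{F'}|F'|^{2/3}\Big)^2\geq(\kappa-\varepsilon)^d(1-\varepsilon)^2n^2.\qedhere$$
\end{proof}

\subsection{Rich Rotations Give Rich Lines}

The point is that $\alpha+\alpha^{-1}$ is real, so it dilates each line through the origin along itself. The covering estimates we use are standard in the study of sums of dilates; see \cite{Bukh}.

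\begin{proof}[Proof of Proposition \ref{Prop:RichRotation}]
Let $\mathcal F_q$ consist of the real algebraic numbers of degree less than $q$ which are roots of a non-zero integer polynomial with all coefficients of modulus less than $q$. The minimal polynomial of such a number has bounded degree, bounded leading coefficient (by Gauss's lemma) and bounded roots (by Cauchy's bound). So $\mathcal F_q$ is finite.

Let $\tau(\xi)$ be the least number of translates of $B$ which cover $\xi\cdot B$. Since $|B+B+P|\leq K^5n$, the set $B+B$ is covered by $K^5$ translates of $B$. Hence
$$\tau(\xi\xi')\leq\tau(\xi)\tau(\xi'),\qquad\tau(\xi+\xi')\leq K^5\tau(\xi)\tau(\xi').$$
Let $I=B\cap\alpha\cdot B$. Then $\alpha\cdot B$ is covered by $|\alpha\cdot B+I|/|I|\leq K^{14}$ translates of $I-I\subseteq B+B$. So $\tau(\alpha)\leq K^{19}$, and likewise $\tau(\alpha^{-1})\leq K^{19}$. Thus $\lambda=\alpha+\alpha^{-1}$ has $\tau(\lambda)\leq K^{43}$.

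If $1,\lambda,\dots,\lambda^{q-1}$ are linearly independent over $\mathbb Q$, let $\mathcal E$ be this set and let $\xi=2$. Otherwise, let $\mathcal E=\{0,\dots,q-1\}$ and $\xi=\lambda$. Since $\lambda\notin\mathcal F_q$, in both cases the $q^m$ real numbers $\sum_{0\leq i<m}e_i\xi^i$ with $e_i\in\mathcal E$ are distinct, for every $m$. In both cases $\xi\cdot B\subseteq X+B$ for some $X$ with $|X|\leq K^{43}$.

Let $m$ be the largest integer with $K^{43m}<n$. For each $x_0\in B$, choose $t_0,\dots,t_{m-1}\in X$ successively so that $x_{i+1}=\xi x_i-t_i$ lies in $B$. As $|B|\geq n$, two different starting points receive the same sequence. Their difference $v\neq0$ satisfies $\xi^iv\in B+B$ for $0\leq i\leq m$. The set
$$L=\Big\{\sum_{0\leq i<m}e_i\xi^iv:e_i\in\mathcal E\Big\}$$
consists of $q^m$ points of the line $\R v$.

By the rules for $\tau$, there is $Z$ with $|Z|=O_{K,q}(1)$ such that $e\cdot(B+B)\subseteq Z+B$ for all $e\in\mathcal E$, including $e=1$. Then $L+B\subseteq mZ+(m+1)B\subseteq2mZ+B$, so
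$$|L+P|\leq|L+B|\leq(2m+1)^{|Z|}Kn=n^{1+o(1)}.$$
Each line parallel to $v$ which meets $P$ contains at least $q^m$ points of $L+P$. So there are at most $n^{1+o(1)}q^{-m}$ such lines, as claimed.
\end{proof}

\section{Structure in $P$ and Its Limits}\label{Sec:Examples}

\subsection{Polygons and Balls}

Take $k$ concentric regular $m$-gons with different radii and the same symmetry axes, so that $n=km$. Counting orbits of triples under the dihedral group gives
$$|T(P)|\leq\frac{n^3+m(2k)^3}{2m}=\frac k2n^2+4k^3.$$
Every line contains at most $2k$ points. So, for each integer $k<2M$, there are arbitrarily large sets with $|T(P)|\leq Mn^2$ which fail the first alternative of Theorem \ref{Thm:Main} and need $k$ circles.

\begin{proof}[Proof of the lower bound in Theorem \ref{Thm:Exponent}]
Fix $d\geq2$. Let $P$ be the image of $\{x\in\Z^d:|x|\leq R\}$ under a linear map $\R^d\to\R^2$ with algebraically independent entries, and let $R\to\infty$. This map is injective on $\Z^d$, and sends linearly independent pairs of integer vectors to linearly independent pairs. So $n\sim\omega_dR^d$, where $\omega_d$ is the volume of the unit ball, and each line contains $O(R)=O_d(n^{1/d})$ points of $P$. Since $P$ is covered by $O_d(R^{d-1})$ lines, each circle contains $o(n)$ points.

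If $x_1,x_2,x_3$ lie in the ball, then $u=x_2-x_1$ and $v=x_3-x_1$ satisfy
$$|u|^2+|v|^2+|u-v|^2\leq3\big(|x_1|^2+|x_2|^2+|x_3|^2\big)\leq9R^2.$$
The quadratic form on the left has determinant $3^d$. Counting lattice points in this ellipsoid, and using Stirling's formula,
$$\frac{|T(P)|}{n^2}\leq\frac{|D(P)|}{n^2}\leq(1+o(1))\frac{\omega_{2d}}{\omega_d^2}\,3^{3d/2}=O(\sqrt d\,\kappa^d).$$
For large $M$ we can therefore take $d=\log_\kappa M-\frac12\log_\kappa\log M-O(1)$. No exponent larger than $1/d$ is then possible, either in the definition of $\sigma(M)$ or in Theorem \ref{Thm:MP}. For bounded $M$ the claim is trivial.
\end{proof}

\subsection{A Linear Bound Is False}

\begin{proposition}\label{Prop:NotLinear}
There is an absolute $c>0$ such that, for arbitrarily large $M$, there are arbitrarily large sets $P$ with $|T(P)|\leq Mn^2$, with $|P-P|\geq M^{1+c}n$, and with $o(n)$ points on every circle.
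\end{proposition}

We borrow the number fields and the pigeonhole argument behind OpenAI's disproof of the unit distance conjecture, as presented in \cite[Section 2]{Remarks}. It is shown there that, for some prime $p$ and constant $r$, there are CM fields $F\subseteq\C$ of arbitrarily large degree $2f$, with class number at most $r^f$, in which $p$ splits completely.

\begin{proof}
Let $\mathfrak p_i,\overline{\mathfrak p}_i$, for $1\leq i\leq f$, be the primes above $p$. Let $S_N$ be the set of $\alpha\in F$ with $\alpha\overline\alpha=1$ which are units away from $p$ and have $|v_{\mathfrak p_i}(\alpha)|\leq N$ for all $i$. These numbers lie in $p^{-N}\mathcal O_F$, and all their conjugates have modulus $1$. In particular $S_N$ is finite.

At least $(N/r)^f$ of the ideals $\prod_i\mathfrak p_i^{j_i}$ with $0\leq j_i\leq N$ lie in one ideal class. Dividing by one of them gives principal ideals $(\beta)$, and the numbers $\beta/\overline\beta$ are distinct members of $S_N$. Fix an integer $N\geq32r$ and put $S=S_N$, so that $|S|\geq32^f$. Cutting $[-2N,2N]^f$ into cubes of side $N$ shows that the product set $SS\subseteq S_{2N}$ is covered by $4^f$ multiplicative translates of $S$.

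Let $A_R$ be the set of integers of $F$ whose conjugates all have modulus at most $R$. As $R\to\infty$, $|A_R|$ is asymptotic to a constant multiple of $R^{2f}$. The product set $A=SA_R$ contains $A_R$ and satisfies
$$|SA|\leq4^f|A|,\qquad|A-A|^2\leq|A_{2p^NR}|^2\leq(1+o(1))L|A|^2,\qquad\text{where }L=(2p^N)^{4f}.$$
Choose $z_1,\dots,z_L\in\C$ with $1,z_1,\dots,z_L$ linearly independent over $F$, and set
$$P=A\cup\bigcup_{i=1}^Lz_i\cdot S.$$
Then $n\sim|A|$. The differences $z_i\alpha-a$, with $\alpha\in S$ and $a\in A$, are distinct. So $|P-P|\geq32^fL|A|$.

Triangles inside $A$ give at most $|A-A|^2$ classes. A triangle $(a,a',z_i\alpha)$ is congruent to $(a/\alpha,a'/\alpha,z_i)$, and $S=S^{-1}$. So triangles with exactly two vertices in $A$ give at most $3L|SA|^2$ classes. There are $o(n^2)$ other triangles. Hence $|T(P)|\leq Mn^2$ for large $R$, with $M=4\cdot16^fL=e^{O(f)}$, while $|P-P|\geq2^{f-3}Mn$. Finally, $A\subseteq p^{-N}\cdot A_{p^NR}$ is covered by $O_F(R^{2f-1})$ horizontal lines, so every circle contains $o(n)$ points of $P$.
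\end{proof}

\subsection{Proof of Theorem \ref{Thm:Main} and Corollary \ref{Coro:General}}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Apply Theorem \ref{Thm:Char}. Its second alternative gives the circles. In its first alternative, Theorem \ref{Thm:Lines} with $K=M^C$ gives the parallel lines.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Coro:General}]
Suppose that $P$ has no three collinear points and that $|P-P|\leq Kn$, with $K\geq2$. Theorem \ref{Thm:Lines} gives $K^{-C}n^{c/\log K}\leq2$, so $\log K=\Omega(\sqrt{\log n})$. If $P$ is in general position and $|T(P)|\leq Mn^2$, then Theorem \ref{Thm:Main} gives either $n/2\leq M^Cn^{1-c/\log M}$ or $n\leq3(2M+1)+1$. In both cases $\log M=\Omega(\sqrt{\log n})$.

In the other direction, Erd\H{o}s, F\"uredi, Pach and Ruzsa \cite{EFPR} construct $n$-point sets in general position with $|P-P|\leq ne^{O(\sqrt{\log n})}$. These have $|T(P)|\leq|P-P|^2\leq n^2e^{O(\sqrt{\log n})}$.
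\end{proof}

For these last sets we may take $M=e^{\Theta(\sqrt{\log n})}$, so that $n^{c/\log M}=M^{\Omega(c)}$. They need $n/2$ lines, or $(n-1)/3$ circles, to cover them. Thus, whatever the value of $c$, the factor $M^C$ in Theorem \ref{Thm:Main} cannot be replaced by $M^{o(1)}$.

\end{document}
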